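\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[A short proof of stability by rescaled weak convergence]
{A short proof of stability by rescaled weak convergence for the
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bahouri, Chemin and
Gallagher: global solvability of the three-dimensional Navier-Stokes system is
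stable under rescaled weak convergence of data bounded in a critical anisotropic
Besov space. By an interpolation inequality, the heat flows of such data converge
strongly in the very space where the system is solved, so that a fixed point
argument applies. This requires no profile decomposition, no two-dimensional flow
and no paraproduct. In a separate section we treat, again without profiles, the
larger class of anisotropically oscillating sequences, which includes large data
varying slowly in one direction.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{The Navier-Stokes equations}
The velocity $u$ and the pressure $p$ of a viscous incompressible fluid filling
$\R^3$ obey the system
\[
{\rm (NS)}\qquad
\partial_tu+u\cdot\nabla u-\D u=-\nabla p,\qquad \dive u=0,\qquad u_{|t=0}=u_0 .
\]
Its invariances act on the data through the operators
\[
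\Lambda_{\lambda,x_0}f(x)=\frac1\lambda f\Big(\frac{x-x_0}\lambda\Big),
\qquad \lambda>0,\quad x_0\in\R^3 .
\]
From J.~Leray \cite{leray} to H.~Koch and D.~Tataru \cite{kt}, global regular
solutions have been constructed for data which are small in a sense preserved by
these operators. Large global solutions are stable under such small perturbations,
as shown by I.~Gallagher, D.~Iftimie and F.~Planchon \cite{gip} in Besov spaces and
by P.~Auscher, S.~Dubois and P.~Tchamitchian \cite{adt} in ${\rm BMO}^{-1}$.

H.~Bahouri and I.~Gallagher \cite{bg} asked what remains of this stability when the
perturbations only tend to zero weakly. Dilations and translations send any smooth,
compactly supported datum weakly to zero, so unrestricted weak stability would give
global regularity for all such data. The following notion rules these sequences out.
It comes from the work of H.~Bahouri, J.-Y.~Chemin and I.~Gallagher \cite{bcg}, who
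credit it to P.~Germain.

\begin{defi}\label{defR}
A sequence $(f_n)$ R-converges to $f$ if $\Lambda_{\lambda_n,x_n}(f_n-f)\to0$ in
$\mathcal D'(\R^3)$ for every choice of $\lambda_n>0$ and $x_n\in\R^3$.
\end{defi}

\subsection{Anisotropic spaces and statement of the main result}
We write $x=(x_\h,x_3)$ and $L^p_\vv L^r_\h=L^p(\R_{x_3};L^r(\R^2_{x_\h}))$. Fix a
smooth even function $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.
For $k,j\in\ZZ$ let
\[
S^\h_k=\chi(2^{-k}|D_\h|),\qquad S^\vv_j=\chi(2^{-j}|D_3|),\qquad
\D_{k,j}=(S^\h_{k+1}-S^\h_k)(S^\vv_{j+1}-S^\vv_j).
\]
The block $\D_{k,j}f$ has its spectrum in
$\{2^k\le|\xi_\h|\le2^{k+2},\ 2^j\le|\xi_3|\le2^{j+2}\}$.

\begin{defi}
For $0<q\le1$ and $s\in\{0,1\}$, the spaces $\cB_{1,q}$ and $\cB^s$ consist of the
tempered distributions $f=\sum_{k,j}\D_{k,j}f$ for which, respectively,
\[
\|f\|_{\cB_{1,q}}=\Big(\sum_{k,j}\big(2^{k+j}\|\D_{k,j}f\|_{L^1}\big)^q\Big)^{\frac1q}
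\quad\text{or}\quad
\|f\|_{\cB^s}=\sum_{k,j}2^{ks+\frac j2}\|\D_{k,j}f\|_{L^2}
\]
is finite. We set $X_T=L^2(]0,T[;\cB^1)$ and $X=L^2(\R^+;\cB^1)$.
\end{defi}

\noindent For $p_1\le p_2$ and $r_1\le r_2$, Bernstein's inequality reads
\begin{equation}\label{bernstein}
\|\D_{k,j}f\|_{L^{p_2}_\vv L^{r_2}_\h}\lesssim
2^{j(\frac1{p_1}-\frac1{p_2})+2k(\frac1{r_1}-\frac1{r_2})}
\|\D_{k,j}f\|_{L^{p_1}_\vv L^{r_1}_\h}.
\end{equation}
It gives $\cB_{1,q}\subset\cB_{1,1}\subset\cB^0\subset L^\infty_\vv L^2_\h$ and
$\cB^1\subset C_0(\R^3)$, the space of continuous functions vanishing at infinity.

Let $\PP$ be the Leray projector. As in \cite{bcg}, we solve (NS) in the form
\begin{equation}\label{mild}
u=e^{t\D}u_0+B(u,u),
\end{equation}
where $B$ is the symmetric bilinear operator
\[
B(u,w)(t)=-\frac12\int_0^te^{(t-s)\D}\,\PP\dive(u\otimes w+w\otimes u)(s)\,ds .
\]
For divergence free $u_0\in\cB^0$ and $u\in X_T$, this is equivalent to the weak
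formulation. Indeed, if $u$ is a weak solution, the difference of the two sides
of \eqref{mild} lies in $X_T$ by Lemma~\ref{basic} below, it is divergence free, and
its curl solves the heat equation with zero datum. It is thus harmonic in $x$ and
vanishes at infinity, so it is zero. We say that $u_0$ \emph{generates a global
solution} if \eqref{mild} has a solution which belongs to $X_T$ for every finite $T$.
No bound as $T\to\infty$ is assumed.

The purpose of this paper is to give a short proof of the main theorem of \cite{bcg}.

\begin{thm}[{\cite[Theorem 2]{bcg}}]\label{main}
Let $0<q<1$, and suppose that $u_0\in\cB_{1,q}$ generates a global solution $u$.
If divergence free fields $u_{0,n}$ are bounded in $\cB_{1,q}$ and R-converge to
$u_0$, then for all large $n$ the system {\rm(NS)} with datum $u_{0,n}$ has a unique
global solution $u_n$ in $L^2(\R^+;\cB^1)$.
\end{thm}

The proof in \cite{bcg} (see also the note \cite{bcgnote} and the journal version
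\cite{bcgjep}) is the only one we know of. It starts from the anisotropic profile
decomposition of \cite{bg}, regroups the profiles by scales, propagates each group
with the help of two-dimensional flows, and estimates all their interactions. We
replace these steps by one interpolation inequality. Our proof uses only Bernstein's
inequality and the $L^2$ theory of the heat equation, and it shows in addition that
$u_n\to u$ in $L^2(\R^+;\cB^1)$.

\begin{rmk}\label{slowex}
Let $\Phi=(\Phi^1,\Phi^2,0)$ be a divergence free Schwartz field with
$\Phi(\cdot,0)=0$. Remark~1.3 of \cite{bcg} asserts that $\Phi(x_\h,x_3/n)$
R-converges to zero. This is so only if $\Phi=0$, because the translates
$\Phi(x_\h,z+x_3/n)$ converge to $\Phi(x_\h,z)$ for each $z\in\R$.
\end{rmk}

Such sequences are therefore outside the scope of Theorem~\ref{main}. The argument
of \cite{bcg} is nevertheless designed to handle them (see Remark~3.6 there). So that
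nothing is lost by our simplification, we also prove the following statement.

\begin{thm}\label{aniso}
Theorem~\ref{main} remains true if, instead of R-convergence, one only assumes that
$f_n=u_{0,n}-u_0$ tends to zero in $\mathcal D'(\R^3)$ and that
\begin{equation}\label{osc}
\lim_{n\to\infty}\ \sup_{k\in\ZZ}\,2^{-k}\|\D_{k,k+\ell}f_n\|_{L^\infty}=0
\qquad\text{for every }\ell\in\ZZ .
\end{equation}
\end{thm}

Condition \eqref{osc} is the anisotropic oscillation property of
\cite[Assumption~1]{bg}, required along every subsequence, with the exponent
$p=\infty$, which by \eqref{bernstein} is the least restrictive one. The sequences of
Remark~\ref{slowex} satisfy the assumptions of Theorem~\ref{aniso}.

\section{Structure of the proof and main ideas}\label{structure}

The main observation is that R-convergence becomes strong convergence once the heat
flow is applied.

\begin{prop}\label{strong}
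Let $0<q<1$. If $(f_n)$ is bounded in $\cB_{1,q}$ and R-converges to zero, then
$\|e^{t\D}f_n\|_X\to0$.
\end{prop}

The other three ingredients are of a familiar kind: compare Section~6 and
Proposition~2.5 of \cite{bcg}, and Corollary~3 of \cite{bg}. We shall prove all of
them. The first one says that $X$ is suited to the equation.

\begin{lem}\label{basic}
The following estimates hold:
\begin{gather}
\|e^{t\D}f\|_X\le\sum_{k,j}2^{k+\frac j2-\max(k,j)}\|\D_{k,j}f\|_{L^2}
\le\|f\|_{\cB^0},\label{heat}\\
\|e^{t\D}f\|_{\cB^1}\lesssim
\min\big(t^{-\frac34}\|f\|_{L^2},\,t^{-\frac14}\|\nabla f\|_{L^2}\big)
\qquad(f\in L^2),\label{heatL2}\\
\|B(u,w)\|_{X_T}\lesssim\|u\|_{X_T}\|w\|_{X_T}
\qquad\text{uniformly in }0<T\le\infty.\label{bilinear}
\end{gather}
\end{lem}

The second one corrects an approximate solution into an exact one. Here and in
Section~\ref{perturbation}, $Y$ denotes a space $L^r(]0,T[;E)$, where $1\le r<\infty$,
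$0<T\le\infty$, and $E$ is a Banach space embedded in $L^1_{\rm loc}(\R^3)$.

\begin{prop}\label{fixed}
Assume that $B$ maps $Y\times Y$ to $Y$ with norm at most $C_0$, and let $g\in Y$.
The equation $u=g+B(u,u)$ has at most one solution in $Y$. Moreover, for each $M$
there is a constant $C_M$, depending only on $M$, $C_0$ and $r$, with the following
property. If $\|U\|_Y\le M$ and if the error $R=g+B(U,U)-U$ satisfies
$\|R\|_Y\le1/C_M$, then a solution exists and $\|u-U\|_Y\le C_M\|R\|_Y$.
\end{prop}

The third one concerns large times.

\begin{prop}\label{decay}
If a divergence free field $u_0\in\cB^0$ generates a global solution $u$, then
$u\in X$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{decay} we have $u\in X$. By Lemma~\ref{basic} we may use
Proposition~\ref{fixed} with $Y=X$, $U=u$ and $g=e^{t\D}u_{0,n}$. The error is
$R=e^{t\D}(u_{0,n}-u_0)$, which tends to zero in $X$ by Proposition~\ref{strong}.
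Hence for large $n$ there is a unique solution $u_n\in X$ with datum $u_{0,n}$, and
$\|u_n-u\|_X\to0$.
\end{proof}

We prove Proposition~\ref{strong} in Section~\ref{data}, Propositions~\ref{fixed}
and~\ref{decay} in Section~\ref{perturbation}, and Lemma~\ref{basic} in
Section~\ref{besov}. Section~\ref{slow} contains the proof of Theorem~\ref{aniso}
and plays no part in that of Theorem~\ref{main}.

\section{The sequence of initial data: proof of Proposition~\ref{strong}}\label{data}

Consider the following form of the $B^{-1}_{\infty,\infty}$ norm:
\[
\|f\|_*=\sup_{m\in\ZZ}2^{-m}\|S^\h_mS^\vv_mf\|_{L^\infty}.
\]
We show that $\|f_n\|_*\to0$, and then that
\begin{equation}\label{refined}
\|e^{t\D}f\|_X\lesssim\|f\|_{\cB_{1,q}}^{\frac{1+q}2}\,\|f\|_*^{\frac{1-q}2}.
\end{equation}
These two facts give the proposition. The scheme is classical for Sobolev embeddings,
where the role of \eqref{refined} is played by the refined inequality of
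P.~G\'erard, Y.~Meyer and F.~Oru \cite{gmo}; see \cite{gerard,jaffard} and the
exposition \cite{tintarev}.

\subsection{Convergence in the endpoint norm}
Let $\phi\in\mathcal S(\R^3)$ be the (even) kernel of $S^\h_0S^\vv_0$. A change of
variables gives
\[
2^{-m}S^\h_mS^\vv_mf(y)=\int_{\R^3}\phi\;\Lambda_{2^m,-2^my}f\,dx .
\]
The operators $\Lambda_{\lambda,x_0}$ are isometries of $L^\infty_\vv L^2_\h$, and
$(f_n)$ is bounded in that space. So $\|f_n\|_*$ is finite, and we can choose $m_n$
and $y_n$ such that
\[
\|f_n\|_*\le2\,\Big|\int_{\R^3}\phi\,g_n\,dx\Big|,\qquad
g_n=\Lambda_{2^{m_n},-2^{m_n}y_n}f_n .
\]
The sequence $(g_n)$ is bounded in $L^\infty_\vv L^2_\h$, and it tends to zero in
$\mathcal D'$ by Definition~\ref{defR}. As $\phi$ is a limit of test functions in
$L^1_\vv L^2_\h$, the integral tends to zero. Hence $\|f_n\|_*\to0$.

\subsection{The interpolation inequality}
Write $m=\max(k,j)$ and
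\[
c_{k,j}=2^{k+j}\|\D_{k,j}f\|_{L^1},\qquad
d_{k,j}=2^{k+\frac j2-m}\|\D_{k,j}f\|_{L^2}.
\]
By \eqref{bernstein} we have $d_{k,j}\lesssim c_{k,j}$. Since
$\D_{k,j}=\D_{k,j}S^\h_{m+2}S^\vv_{m+2}$, we also have
$\|\D_{k,j}f\|_{L^\infty}\lesssim2^m\|f\|_*$, and H\"older's inequality gives
\[
d_{k,j}^2\le2^{2k+j-2m}\|\D_{k,j}f\|_{L^1}\|\D_{k,j}f\|_{L^\infty}
\lesssim2^{k-m}c_{k,j}\|f\|_*\le\|f\|_{\cB_{1,q}}\|f\|_* .
\]
Therefore, by \eqref{heat},
\[
\|e^{t\D}f\|_X\le\sum_{k,j}d_{k,j}
\le\Big(\sup_{k,j}d_{k,j}\Big)^{1-q}\sum_{k,j}d_{k,j}^{\,q}
\lesssim\big(\|f\|_{\cB_{1,q}}\|f\|_*\big)^{\frac{1-q}2}\|f\|_{\cB_{1,q}}^q .
\]
This is \eqref{refined}, and Proposition~\ref{strong} follows. \qed

\section{Perturbation of a global solution: proof of Propositions~\ref{fixed}
and~\ref{decay}}\label{perturbation}

\subsection{The linearized equation}

\begin{lem}\label{volterra}
Let $W$ be a Banach space embedded in $L^1_{\rm loc}(]0,T[\times\R^3)$, such that
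$B$ maps $Y\times W$ to $W$ with norm at most $C_0$. If $\|U\|_Y\le M$, the operator
$A=B(U,\cdot)$ satisfies
\[
\sum_{n\ge0}\|A^n\|_{\mathcal L(W)}\le C(C_0M,r).
\]
In particular, for $g\in W$, the equation $w=g+B(U,w)$ has exactly one solution in
$W$, namely $w=\sum_nA^ng$.
\end{lem}

\begin{proof}
Cut $]0,T[$ into consecutive intervals $I_1,\dots,I_J$, with $J\le1+(2C_0M)^r$, such
that $\|\mathbf 1_{I_i}U\|_Y\le1/(2C_0)$. Then $A$ is the sum of the operators
$A_i=B(\mathbf 1_{I_i}U,\cdot)$, each of norm at most $1/2$. Now $A_iw$ depends only
on the restriction of $w$ to $I_i$, and it vanishes before $I_i$. Thus $A_iA_{i'}=0$
for $i<i'$, and
\[
A^n=\sum_{n_1+\dots+n_J=n}A_J^{n_J}\cdots A_1^{n_1}
\]
has norm at most $(n+1)^J2^{-n}$.
\end{proof}

\begin{rmk}\label{persist}
The series $\sum A^ng$ does not depend on the spaces. So if the lemma applies to the
same $U$ with two pairs $(Y,W)$ and $(Y',W')$, and if $g\in W\cap W'$, then the
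solution in $W$ also belongs to $W'$.
\end{rmk}

\subsection{Proof of Proposition~\ref{fixed}}
Two solutions satisfy $u-u'=B(u+u',u-u')$, so they coincide by
Lemma~\ref{volterra}. By the same lemma, ${\rm Id}-B(2U,\cdot)$ has an inverse $G$ on
$Y$, of norm at most some $\kappa=\kappa(C_0M,r)$. The field $u=U+\rho$ is a solution
if and only if
\[
\rho=G\big(R+B(\rho,\rho)\big).
\]
When $8C_0\kappa^2\|R\|_Y\le1$, the right-hand side maps the ball
$\|\rho\|_Y\le2\kappa\|R\|_Y$ into itself, with Lipschitz constant at most $1/2$. It
therefore has a fixed point in that ball. \qed

\subsection{Proof of Proposition~\ref{decay}}\label{splitting}
We use the splitting of C.~Calder\'on \cite{calderon} in the manner of \cite{gip}.
Let $b$ be a finite sum of blocks $\D_{k,j}u_0$ such that $\|u_0-b\|_{\cB^0}$ is
small. By \eqref{heat} and Proposition~\ref{fixed} with $U=0$, the datum $u_0-b$
generates a solution $v\in X$. The field $w=u-v$ satisfies
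\begin{equation}\label{eqw}
w=e^{t\D}b+B(u+v,w).
\end{equation}
By the energy estimate for the heat equation, if $U\otimes w\in L^2_tL^2_x$ then
$B(U,w)$ is continuous in time with values in $L^2$, and
\begin{equation}\label{energy}
\|B(U,w)\|_{L^\infty_tL^2_x}+\|\nabla B(U,w)\|_{L^2_tL^2_x}
\lesssim\|U\otimes w\|_{L^2_tL^2_x}.
\end{equation}
Let $T<\infty$ and $W'=C([0,T];L^2)\cap L^2(]0,T[;H^1)$. As $\cB^1\subset L^\infty$,
the operator $B$ is bounded from $X_T\times W'$ to $W'$. Since $b\in L^2$,
Remark~\ref{persist} shows that $w\in W'$. We may thus take the $L^2$ scalar product
of $w$ with the equation
\[
\partial_tw-\D w=-\PP(u\cdot\nabla w+w\cdot\nabla v).
\]
The term $u\cdot\nabla w$ contributes nothing, because $u$ is bounded in $x$ and
divergence free. Integrating by parts in the other one, we get
\[
\frac d{dt}\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2\le\|v\|_{L^\infty}^2\|w\|_{L^2}^2 .
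\]
As $v\in L^2(\R^+;L^\infty)$, Gronwall's lemma gives $w\in L^\infty(\R^+;L^2)$ and
$\nabla w\in L^2(\R^+;L^2)$. On the other hand, squaring \eqref{heatL2} and
integrating in time yields
\[
\|e^{t\D}w(t_0)\|_X^2\lesssim\|w(t_0)\|_{L^2}\|\nabla w(t_0)\|_{L^2},
\]
which is therefore as small as we wish for a suitable $t_0$. We apply
Proposition~\ref{fixed} in $X$ with $M=\|v\|_X$, $U=v(t_0+\cdot)$ and
$g=e^{t\D}u(t_0)$, the error being $e^{t\D}w(t_0)$. It provides a solution in $X$ with
datum $u(t_0)$, which equals $u(t_0+\cdot)$ by uniqueness in each $X_T$. Hence
$u\in X$. \qed

\section{Slowly varying perturbations: proof of Theorem~\ref{aniso}}\label{slow}

Under \eqref{osc}, the part of $f_n$ with frequencies $|\xi_3|\ll|\xi_\h|$ need not be
small. Following J.-Y.~Chemin and I.~Gallagher \cite{cg}, and \cite{cgz,bg,bcg} after
them, we propagate it by two-dimensional flows depending on $x_3$. We do so for all
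scales at once, and we measure the error by comparing the kernels of the two integral
equations. This is done in the Lebesgue spaces
\[
Z_{p,r}=L^4(\R^+;L^p_\vv L^r_\h),\qquad Z=Z_{\infty,4},
\]
in the spirit of \cite{fjr}; for mixed norms see also \cite{phan}.

\subsection{Reduction to a Lebesgue space}
The operator $B$ is a space-time convolution with a kernel $K$ which satisfies the
Oseen bound $|K(t,x)|\lesssim(\sqrt t+|x|)^{-4}$ (see
\cite[Proposition~11.1]{lemarie}). Consequently
$\|K(t)\|_{L^p_\vv L^r_\h}\lesssim t^{-2+\frac1{2p}+\frac1r}$. By the
Hardy-Littlewood-Sobolev inequality on $\R^+$, convolution with $t^{-3/4}$ maps $L^2$
to $L^4$ and $L^{4/3}$ to $L^2$, while convolution with $t^{-1/2}$ maps $L^{4/3}$ to
$L^4$. Using the inequalities of H\"older and Young in $x$, with $K(t)$ measured
respectively in $L^1_\vv L^{4/3}_\h$, in $L^1$ and in $L^{3/2}_\vv L^{12/11}_\h$, we
obtain
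\begin{align}
\|B(U,w)\|_{Z_{p,r}}&\lesssim\|U\|_Z\|w\|_{Z_{p,r}}
\qquad(1\le p\le\infty,\ 2\le r\le\infty),\label{Z1}\\
\|B(U,w)\|_Z&\lesssim\|U\|_{L^2_tL^\infty_x}\|w\|_Z,\label{Z2}\\
\|B(U,w)\|_Z&\lesssim\|U\otimes w\|_{L^2_tL^3_x}.\label{Z3}
\end{align}
Next, with $m=\max(k,j)$, H\"older's inequality and \eqref{bernstein} give
\[
\|e^{t\D}\D_{k,j}f\|_{L^\infty_\vv L^4_\h}^2\lesssim
\|\D_{k,j}f\|_{L^\infty}\;e^{-4^mt}\,2^{\frac j2}\|\D_{k,j}f\|_{L^2},
\]
whence
\begin{equation}\label{Zheat}
\begin{aligned}
\|e^{t\D}\D_{k,j}f\|_Z
&\lesssim2^{\frac{k-m}2}\big(2^{-k}\|\D_{k,j}f\|_{L^\infty}\big)^{\frac12}
\big(2^{\frac j2}\|\D_{k,j}f\|_{L^2}\big)^{\frac12}\\
&\lesssim2^{\frac{k-m}2}\,2^{\frac j2}\|\D_{k,j}f\|_{L^2}.
\end{aligned}
\end{equation}
In particular $\|e^{t\D}f\|_Z\lesssim\|f\|_{\cB^0}$.

\begin{lem}\label{transfer}
Let $u_0\in\cB^0$ be divergence free. A solution of \eqref{mild} belongs to $X$ if and
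only if it belongs to $Z$.
\end{lem}

\begin{proof}
If $u\in X$, view \eqref{mild} as a linear equation with coefficient $U=u$. Then
$u\in Z$ by \eqref{Z2} and Remark~\ref{persist}.

Conversely, let $u\in Z$. Define $b$ and $v\in X$ as in Section~\ref{splitting}. We
have just seen that $v\in Z$, so $w=u-v$ is a solution of \eqref{eqw} in $Z$. Since
$b$ is a finite sum of blocks, $e^{t\D}b$ belongs to $Z_{\infty,\infty}\cap Z_{2,4}$,
and so does $w$ by \eqref{Z1} and Remark~\ref{persist}. It follows that
$(u+v)\otimes w\in L^2_tL^2_x$, hence $\nabla w\in L^2_tL^2_x$ by \eqref{energy}. As
$w\in L^4_tL^\infty_x$, we get $\dive(w\otimes w)\in L^{4/3}_tL^2_x$. By
\eqref{heatL2},
\[
\|B(w,w)(t)\|_{\cB^1}\lesssim\int_0^t(t-s)^{-\frac34}\|\dive(w\otimes w)(s)\|_{L^2}\,ds,
\]
so $B(w,w)\in X$. Now $w=g+B(2v,w)$, where both $v$ and $g=e^{t\D}b+B(w,w)$ lie in
$X\cap Z$. By Remark~\ref{persist} again, $w\in X$.
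\end{proof}

\begin{rmk}
The lemma holds on any interval $]0,T[$, and its first part bounds the $Z$ norm of $u$
in terms of $\|u_0\|_{\cB^0}$ and $\|u\|_{L^2_tL^\infty_x}$. So a solution which is in
$X_{T'}$ for all $T'<T$, and is bounded near time $T$, belongs to $X_T$. It then
extends beyond $T$, by Proposition~\ref{fixed} with $U=\mathbf 1_{[0,T]}u$. Our
assumption on $u_0$ thus only means that its local solution does not blow up in
$L^\infty$.
\end{rmk}

\subsection{Two-dimensional flows depending on $x_3$}\label{twod}
Let $\PP_\h$ and $B_\h$ be obtained from $\PP$ and $B$ by setting $\xi_3=0$ in their
symbols. They act in the horizontal variables only, and the kernel of $B_\h$ is
$K_\h=\int_\R K\,dx_3$. As $\|K_\h(t)\|_{L^{4/3}}\lesssim t^{-3/4}$, the operator
$B_\h$ satisfies \eqref{Z1} and is bounded on $L^4_{t,\h}=L^4(\R^+\times\R^2)$.
Lemma~\ref{volterra} holds for $B_\h$, with the same proof.

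For $a=\PP_\h a$ in $L^2(\R^2;\R^3)$, the equation
\begin{equation}\label{mild2D}
V=e^{t\D_\h}a+B_\h(V,V)
\end{equation}
is the integral form of
\[
\partial_tV+V^\h\cdot\nabla_\h V-\D_\h V=-(\nabla_\h p,0),\qquad
\dive_\h V^\h=0,\qquad V_{|t=0}=a,
\]
where $V^\h=(V^1,V^2)$. By the classical two-dimensional theory, this system has a
unique weak solution with $V\in L^\infty(\R^+;L^2)$ and
$\nabla_\h V\in L^2(\R^+;L^2)$, and the energy equality holds (see
\cite[Chapters~2 and~3]{cdgg}; the component $V^3$ solves a linear
transport-diffusion equation, covered by the same energy method). We need two
standard consequences.

\smallskip
(i) \emph{On bounded subsets of $L^2$, the map $a\mapsto V$ is Lipschitz into
$L^4_{t,\h}$.} Indeed, the difference $\delta=V-V'$ of two solutions satisfies
\[
\frac12\frac d{dt}\|\delta\|_{L^2}^2+\|\nabla_\h\delta\|_{L^2}^2
\le\|\nabla_\h V\|_{L^2}\|\delta\|_{L^4}^2 ,
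\]
and one concludes by Gronwall's lemma and the inequality
$\|\delta\|_{L^4}^2\lesssim\|\delta\|_{L^2}\|\nabla_\h\delta\|_{L^2}$.

\smallskip
(ii) \emph{If $a_n\rightharpoonup0$ in $L^2$, then $V_n\to0$ in
$L^3_{\rm loc}(\R^+\times\R^2)$.} Indeed, on bounded time intervals $V_n$ is bounded in
$L^2_tH^1$ and $\partial_tV_n$ in $L^2_tH^{-1}$. By the Aubin-Lions lemma and the bound
in $L^4_{t,\h}$, the sequence is relatively compact in $L^3_{\rm loc}$. Each limit
point is a finite energy solution with zero datum, so it vanishes.

\smallskip
In the next lemma, vertical regularity is drawn from (i), as in
\cite[Section~4.1]{bcg}. The quantity which controls the error is a variant of the
norm of $\partial_3a$ in $L^2_\vv\dot H^{-1/2}_\h$, used by Y.~Liu and P.~Zhang
\cite{lz}.

\begin{lem}\label{slices}
Let $a=\PP_\h a$ be a field on $\R^3$ with
$\|a\|_{L^\infty_\vv L^2_\h}+\|\partial_3a\|_{L^1_\vv L^2_\h}\le M$, and let $V$ solve
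\eqref{mild2D} for each $x_3$. Then
\[
\|V\|_Z\le C(M),\qquad
\|B(V,V)-B_\h(V,V)\|_Z\le C(M)\,\|e^{t\D_\h}\partial_3a\|_{Z_{2,2}} .
\]
\end{lem}

\begin{proof}
The curve $x_3\mapsto a(\cdot,x_3)$ is absolutely continuous in $L^2(\R^2)$, with
length at most $M$. By (i), its image $x_3\mapsto V(\cdot,\cdot,x_3)$ is absolutely
continuous in the reflexive space $L^4_{t,\h}$, with length at most $C(M)$. It is thus
the integral of its derivative, and Minkowski's inequality gives
\[
\|\partial_3V\|_{Z_{1,4}}\le\int_\R\|\partial_3V\|_{L^4_{t,\h}}\,dx_3\le C(M),
\]
and then
$\|V\|_Z\le\|V_{|x_3=0}\|_{L^4_{t,\h}}+\|\partial_3V\|_{Z_{1,4}}\le C(M)$.
Differentiating \eqref{mild2D}, we find the following identity in $Z_{1,4}$:
\[
\partial_3V=e^{t\D_\h}\partial_3a+B_\h(2V,\partial_3V).
\]
Lemma~\ref{volterra} and Remark~\ref{persist} then give
\begin{equation}\label{d3V}
\|\partial_3V\|_{Z_{2,2}}\le C(M)\,\|e^{t\D_\h}\partial_3a\|_{Z_{2,2}} .
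\end{equation}
The kernel of $B-B_\h$ is $K-K_\h\otimes\delta_{x_3=0}=\partial_3H$, where
\[
H(t,x)=\int_{-\infty}^{x_3}K(t,x_\h,z)\,dz-\mathbf 1_{x_3>0}\,K_\h(t,x_\h).
\]
We have
$|H(t,x)|\le\int_{|z|\ge|x_3|}|K(t,x_\h,z)|\,dz\lesssim(\sqrt t+|x|)^{-3}$, so that
$\|H(t)\|_{L^2}\lesssim t^{-3/4}$. We move the derivative onto $V\otimes V$, and use
Young's inequality in the form $L^2*L^2_\vv L^{4/3}_\h\subset L^\infty_\vv L^4_\h$. This
gives
\[
\|(B-B_\h)(V,V)(t)\|_{L^\infty_\vv L^4_\h}\lesssim
\int_0^t(t-s)^{-\frac34}\|V(s)\|_{L^\infty_\vv L^4_\h}\|\partial_3V(s)\|_{L^2}\,ds .
\]
Hence $\|(B-B_\h)(V,V)\|_Z\lesssim\|V\|_Z\|\partial_3V\|_{Z_{2,2}}$, and we conclude by
\eqref{d3V}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{aniso}}
By Proposition~\ref{decay} and Lemma~\ref{transfer}, $u$ belongs to $X\cap Z$. Let
$N\ge1$ be an integer, to be chosen at the end. Implicit constants may now depend on
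$q$, $u$ and $\sup_n\|f_n\|_{\cB_{1,q}}$, but not on $n$ or $N$. Set
\[
a_n=\sum_{j<k-N}\PP_\h\D_{k,j}f_n=\sum_k\PP_\h(S^\h_{k+1}-S^\h_k)S^\vv_{k-N}f_n .
\]
By Bernstein's inequalities,
\begin{gather*}
\|a_n\|_{L^\infty_\vv L^2_\h}+\|\partial_3a_n\|_{L^1_\vv L^2_\h}
\lesssim\|f_n\|_{\cB_{1,1}}\lesssim1,\\
\|e^{t\D_\h}\partial_3a_n\|_{Z_{2,2}}
\lesssim\sum_{j<k-N}2^{j-\frac k2}\|\D_{k,j}f_n\|_{L^2}\lesssim2^{-\frac N2}.
\end{gather*}
Let $V_n$ be associated with $a_n$ by Lemma~\ref{slices}. Our approximate solution is
$U_n=u+V_n$. It satisfies $\|U_n\|_Z\lesssim1$, and its error
$R_n=e^{t\D}u_{0,n}+B(U_n,U_n)-U_n$ is
\begin{equation}\label{error}
R_n=(B-B_\h)(V_n,V_n)+\big(e^{t\D}f_n-e^{t\D_\h}a_n\big)+2B(u,V_n).
\end{equation}
By Lemma~\ref{slices}, the first term is $O(2^{-N/2})$ in $Z$.

\smallskip
\noindent\emph{The second term.} By \eqref{Zheat} and \eqref{bernstein}, the families
$z^n_{k,j}=\|e^{t\D}\D_{k,j}f_n\|_Z$ are bounded in $\ell^q(\ZZ^2)$. For any $L\ge1$,
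\eqref{Zheat} shows that $z^n_{k,j}\lesssim2^{-L/2}$ when $j-k>L$, and together with
\eqref{osc} that $z^n_{k,j}\to0$ uniformly on $-N\le j-k\le L$. Therefore
\[
\sum_{j\ge k-N}z^n_{k,j}\lesssim\Big(\sup_{j\ge k-N}z^n_{k,j}\Big)^{1-q}
\longrightarrow0\qquad(n\to\infty).
\]
When $j<k-N$, we have on the spectrum of $\D_{k,j}f_n$
\[
\big|e^{-t|\xi|^2}\PP(\xi)-e^{-t|\xi_\h|^2}\PP(\xi_\h,0)\big|
\lesssim\Big(t\xi_3^2+\frac{|\xi_3|}{|\xi_\h|}\Big)e^{-t|\xi_\h|^2}
\lesssim2^{-N}e^{-4^kt/2}.
\]
As $f_n=\PP f_n$, Plancherel's theorem and \eqref{bernstein} give
\[
\|(e^{t\D}-e^{t\D_\h}\PP_\h)\D_{k,j}f_n\|_Z\lesssim
2^{-N}2^{\frac j2}\|\D_{k,j}f_n\|_{L^2}.
\]
Summing over all blocks, we get
$\limsup_n\|e^{t\D}f_n-e^{t\D_\h}a_n\|_Z\lesssim2^{-N}$.

\smallskip
\noindent\emph{The third term.} Being bounded in $L^\infty_\vv L^2_\h$, the sequence
$(f_n)$ tends to zero in $\mathcal S'$. Fix $x_3$. If
$\widehat\psi\in C_c^\infty(\R^2\setminus\{0\})$, only finitely many $k$ contribute to
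$\int a_n(x_\h,x_3)\cdot\psi(x_\h)\,dx_\h$, so this integral is the pairing of $f_n$
with a fixed Schwartz function. Such $\psi$ are dense in $L^2(\R^2)$, hence
$a_n(\cdot,x_3)\rightharpoonup0$ in $L^2(\R^2)$. By (ii) and dominated convergence in
$x_3$, the bound being given by (i), $V_n\to0$ in $L^3_{\rm loc}(\R^+\times\R^3)$. For
any field $\varphi\in C_c(\R^+\times\R^3)$, estimates \eqref{Z2} and \eqref{Z3} thus
give
\[
\|B(u,V_n)\|_Z\lesssim\|u-\varphi\|_{L^2_tL^\infty_x}+\|\varphi\otimes V_n\|_{L^2_tL^3_x}
=\|u-\varphi\|_{L^2_tL^\infty_x}+o(1).
\]
These fields $\varphi$ are dense in $L^2(\R^+;C_0(\R^3))$, which contains $u$. So
$B(u,V_n)\to0$ in $Z$.

\smallskip
Returning to \eqref{error}, we have $\limsup_n\|R_n\|_Z\lesssim2^{-N/2}$, while the
bound on $\|U_n\|_Z$ does not depend on $N$. We fix $N$ large enough. Then by
\eqref{Z1} and Proposition~\ref{fixed} with $Y=Z$, the datum $u_{0,n}$ generates a
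solution in $Z$ for all large $n$. This solution belongs to $X$ by
Lemma~\ref{transfer}, and it is unique there by Proposition~\ref{fixed}. \qed

\section{Some estimates in anisotropic Besov spaces: proof of
Lemma~\ref{basic}}\label{besov}

\subsection{The heat flow}
With $m=\max(k,j)$, Plancherel's theorem gives
\[
\|e^{t\D}\D_{k,j}f\|_{L^2}\le e^{-4^mt}\|\D_{k,j}f\|_{L^2}.
\]
Taking the $L^2$ norm in time and summing over the blocks, we obtain \eqref{heat}.
Next, the sum of $2^{k+j/2}$ over the pairs with $\max(k,j)=m$ is $O(2^{3m/2})$. So
for $\sigma\in\{0,1\}$,
\[
\|e^{t\D}f\|_{\cB^1}\lesssim\sum_m2^{(\frac32-\sigma)m}e^{-4^mt}\|\nabla^\sigma f\|_{L^2}
\lesssim t^{-\frac34+\frac\sigma2}\|\nabla^\sigma f\|_{L^2},
\]
which is \eqref{heatL2}.

\subsection{The bilinear term}
We first check that $\cB^1$ is an algebra. Let $P=\D_{k,j}f\;\D_{k',j'}g$. In each of
the variables $x_\h$ and $x_3$, we put the factor of lower frequency in $L^\infty$ and
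the other one in $L^2$. By \eqref{bernstein},
\[
\|P\|_{L^2}\lesssim2^{\min(k,k')+\frac12\min(j,j')}
\|\D_{k,j}f\|_{L^2}\|\D_{k',j'}g\|_{L^2}.
\]
On the spectrum of $P$ we have $|\xi_\h|\le2^{\max(k,k')+3}$ and
$|\xi_3|\le2^{\max(j,j')+3}$. Summing two geometric series, we find
\begin{align*}
\|P\|_{\cB^1}&\lesssim2^{\max(k,k')+\frac12\max(j,j')}\|P\|_{L^2}\\
&\lesssim2^{k+\frac j2}\|\D_{k,j}f\|_{L^2}\;2^{k'+\frac{j'}2}\|\D_{k',j'}g\|_{L^2}.
\end{align*}
The sum over the four indices gives
$\|fg\|_{\cB^1}\lesssim\|f\|_{\cB^1}\|g\|_{\cB^1}$.

Since $\int_0^\infty|\xi|^2e^{-2t|\xi|^2}dt=1/2$, Plancherel's theorem shows that
$\|e^{t\D}\PP\dive F\|_{L^2_tL^2_x}\le\|F\|_{L^2}$. Applied to each block, this gives
$\|e^{t\D}\PP\dive F\|_X\le\|F\|_{\cB^1}$. By Minkowski's inequality in the Duhamel
integral,
\[
\|B(u,w)\|_{X_T}\le\int_0^T\|(u\otimes w)(s)\|_{\cB^1}\,ds
\lesssim\|u\|_{X_T}\|w\|_{X_T}.
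\]
This is \eqref{bilinear}, and the proof of Lemma~\ref{basic} is complete. \qed

\end{document}
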